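\documentclass[amsmath,amssymb,prd,preprint,nofootinbib,aps]{revtex4-1}
\usepackage{amsfonts}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Unbounded superradiant growth rate of the Kerr-like black hole in Einstein-bumblebee gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive scalar field on the Kerr-like metric of Einstein-bumblebee gravity is superradiantly unstable. A numerical search among the $l=m=1$ states placed the most unstable mode at the Lorentz breaking parameter $L\approx-0.796$, with growth rate $\omega_IM=1.676\times10^{-6}$. In this paper, we treat all multipoles analytically and prove that no most unstable mode exists. For every nonzero spin, the supremum of the growth rate over field masses and modes diverges as $L\to-1$, and its exact order is $(1+L)^{-1/2}$. The fastest modes have an azimuthal number of the same order, so the $l=m=1$ state loses its dominance. For extremal and nearly extremal spin we obtain explicit constants: at each $-1<L\le-0.95$ there is a mode with $l=m\ge3$ and $\omega_IM>1.2\times10^{-6}/\sqrt{1+L}$. Already at $L=-0.95$, an $l=m=3$ mode has $\omega_IM>10^{-5}$, about 6 times the reported maximum. In the other direction, every mode obeys $\omega_IM<1/(4\sqrt{1+L})$, and the instability is exponentially suppressed in $\sqrt{1+L}$ at large $L$, uniformly in the spin and the field mass.
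\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
Spontaneous Lorentz symmetry breaking (LSB) is a possible low-energy trace of quantum gravity\cite{KS}. In Einstein-bumblebee gravity it is caused by a vector field which couples to the Ricci tensor and has a nonzero vacuum value\cite{Kostelecky}. The static black hole of this theory\cite{Casana} differs from the Schwarzschild one by a factor $1+L$ in $g_{rr}$, where $L>-1$ is the LSB parameter. Ding \emph{et al} proposed a Kerr-like metric with the same factor\cite{Ding}. It was later shown to solve the field equations only to first order in the spin\cite{DingChen,Maluf}. Exact rotating solutions have been obtained by a disformal map\cite{Poulis,Ovcharenko}, but they are singular on the axis\cite{GuoFan}. The Kerr-like metric has a regular axis and a separable wave equation, and we use it here as a fixed background for a test field.

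A bosonic wave of frequency $\omega=\omega_R+i\omega_I$ and azimuthal number $m$ is amplified by a rotating black hole when $0<\omega_R<m\Omega_H$, where $\Omega_H$ is the angular velocity of the horizon. A field mass $\mu$ confines the wave and turns the amplification into an instability\cite{Press,Brito}. For the Kerr black hole, the growth rate has been estimated by matched expansions\cite{Detweiler,Rosa} and by the WKB method\cite{Zouros}, and Shlapentokh-Rothman proved that growing modes exist\cite{SR}. Numerically, the $l=m=1$ state is the fastest and reaches $\omega_IM=1.72\times10^{-7}$\cite{Dolan07,Dolan13,Richartz}.

Superradiance of the Kerr-like black hole was considered by Khodadi\cite{Khodadi}, and its bound state spectrum was computed by Jiang, Lin and Zhai\cite{JLZ}. The latter authors took $l=m=1$ to be the fastest state, as in the Kerr case, and maximized its growth rate over $L$, the spin and $\mu$. They reported an overall maximum
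\begin{equation}\label{old}
\omega_IM=1.676\times10^{-6}\qquad\text{at}\qquad L=-0.79637,
\end{equation}
and a decline to $5.29\times10^{-7}$ at $L=-0.95$. Later studies have addressed a Kerr-Sen-like metric\cite{Jha}, scalar clouds in three dimensions\cite{Quan} and massive quasinormal modes at slow rotation\cite{Deng}. To our knowledge, Eq.\eqref{old} is still the largest growth rate found for this background.

In this paper, we remove the restriction to $l=m=1$. Let $\Gamma(L,a)$ be the supremum of $\omega_I$ over all field masses and all modes at rotation parameter $0<a\le M$. We prove that
\begin{equation}\label{main}
\frac{C(a)}{\sqrt{1+L}}\le M\,\Gamma(L,a)\le\frac{1}{4\sqrt{1+L}},
\end{equation}
where the upper bound holds for all $L>-1$, and the lower bound holds with some $C(a)>0$ for all $L$ close enough to $-1$. The growth rate therefore has no maximum, and the decline seen in Ref.\cite{JLZ} is a consequence of keeping $m$ fixed. We also obtain explicit lower bounds which exceed Eq.\eqref{old} by more than a factor of 4 at every $L\le-0.95$. No numerical solution of the mode equations is used.

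In Sec.\ref{setup}, we recall the metric and rescale the perturbation equations. The upper bounds are derived in Sec.\ref{upper}, and the divergence for nonextremal spin in Sec.\ref{any}. We then turn to the extremal black hole. An approximate bound state is built in Sec.\ref{approx} and corrected to an exact growing mode in Sec.\ref{exact}. We conclude in Sec.\ref{concl}. Some inequalities for Coulomb wave functions are proved in the Appendix.

We use units with $G=\hbar=c=1$, and from now on we also set $M=1$.

\section{The Kerr-like black hole and the perturbation equations}
\label{setup}
We write $a$ for the rescaled rotation parameter called $\tilde a$ in Ref.\cite{JLZ}. The metric is
\begin{equation}
\begin{aligned}
ds^2={}&-\Big(1-\frac{2r}{\rho^2}\Big)dt^2-\frac{4ra\sin^2\theta}{\rho^2}dt\,d\varphi+(1+L)\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2\\
&+\frac{\varpi^2-a^2\Delta\sin^2\theta}{\rho^2}\sin^2\theta\,d\varphi^2,
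\end{aligned}
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $\varpi=r^2+a^2$ and $\Delta=\varpi-2r$. The horizons are at $r_\pm=1\pm\sqrt{1-a^2}$, and $\Omega_H=a/(r_+^2+a^2)\le1/2$.

The Klein-Gordon equation separates with $\Psi=R(r)S(\theta)e^{im\varphi-i\omega t}$\cite{JLZ}. The angular part is
\begin{equation}\label{angular}
\frac{1}{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{dS}{d\theta}\Big)+\Big[A_{lm}+a^2(\omega^2-\mu^2)\cos^2\theta-\frac{m^2}{\sin^2\theta}\Big]S=0.
\end{equation}
In terms of
\begin{equation}\label{scaling}
s=\sqrt{1+L},\quad W=s\omega=W_R+iW_I,\quad q=sm,\quad\nu=s\mu,\quad B=s^2A_{lm},
\end{equation}
the radial part is
\begin{equation}\label{radial}
R_{\xi\xi}+QR=0,\qquad Q=(\varpi W-aq)^2-\Delta\,(B+a^2W^2-2aqW+\nu^2r^2),
\end{equation}
where $d\xi=dr/\Delta$ and a coordinate subscript denotes a derivative. A growing mode has $\omega_I>0$, a regular $S$, and an $R$ which is ingoing at the horizon and decays at infinity. Since $\omega_I>0$, both $R$ and $R_\xi$ then tend to zero at the two ends.

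Eq.\eqref{radial} is the Kerr radial equation with $m$ replaced by $q$. If $s\to0$ at fixed $q$ and $l=m$, one expects $B\to q^2$, so that $W$ has a finite limit and $\omega=W/s$ diverges. To make this precise we need to control $B$ for complex frequencies, uniformly in $m$.

Let $m\ge1$ and $\zeta=\nu^2-W^2$. Then $A_{lm}-m^2$ is an eigenvalue of $\mathcal H+(a^2\zeta/s^2)\cos^2\theta$, where
\begin{equation}
\mathcal H=-\frac{1}{\sin\theta}\frac{d}{d\theta}\sin\theta\frac{d}{d\theta}+m^2\cot^2\theta
\end{equation}
has the eigenvalues $\lambda_n=m,\ 3m+2,\ 5m+6,\dots$. Since $\cos^2\theta\le\cot^2\theta\le\mathcal H/m^2$, the perturbation multiplied by $\mathcal H^{-1/2}$ on both sides has norm at most $a^2|\zeta|/q^2$. Every eigenvalue therefore lies in one of the discs $|\lambda-\lambda_n|\le\lambda_na^2|\zeta|/q^2$. For $a^2|\zeta|<q^2/2$ the first disc is disjoint from the others. It then contains exactly one eigenvalue, which is simple and analytic in $\zeta$\cite{Kato}. This is the $l=m$ branch, and it obeys
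\begin{equation}\label{B}
|B(\zeta)-B_0|\le\frac{a^2|\zeta|}{m}\quad\text{for}\quad a^2|\zeta|<\frac{q^2}{2},\qquad B_0\equiv s^2m(m+1).
\end{equation}
For real $\zeta\ge0$, $B$ is real and $B\ge B_0$.

\section{Upper bounds on the growth rate}
\label{upper}
Consider any growing mode. By complex conjugation we may take $m\ge0$. Normalize $S$, and let $\sigma\in(0,1]$ be the mean of $\sin^2\theta$ with the weight $|S|^2\sin\theta$. Multiplying Eq.\eqref{angular} by $\bar S\sin\theta$, integrating, and using the Cauchy-Schwarz inequality, we find that $B-a^2(1-\sigma)\zeta$ is real and at least $q^2/\sigma$. Completing the square in $Q$ then gives
\begin{equation}\label{square}
Q=\mathcal A\,[(W-V)^2-U^2],\qquad\mathcal A=\varpi^2-a^2\sigma\Delta,\qquad V=q\Omega,\qquad\Omega=\frac{2ar}{\mathcal A},
\end{equation}
where $U$ is real and
\begin{equation}\label{U}
\mathcal AU^2\ge\frac{q^2\Delta(\varpi-a^2\sigma)^2}{\sigma\mathcal A}\ge\frac{q^2\Delta r^4}{\varpi^2}.
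\end{equation}
Outside the horizon $a\le1\le r$ and $2r\le\varpi$. Also $a^2\Delta/\varpi^2\le(r-1)^2/(r^2+1)^2<0.043$, so $0.957\varpi^2\le\mathcal A\le\varpi^2$. Using $a(3r^2-a^2)\le2r^3$, we have
\begin{equation}\label{Om}
0<-\Omega_r=\frac{2a[\varpi(3r^2-a^2)-a^2\sigma(r^2-a^2)]}{\mathcal A^2}\le\frac{4.4\,r^3}{\varpi^3}\le0.55.
\end{equation}
Thus $V$ decreases from $V_H=q\Omega_H$ to zero.

Write $\bar RR_\xi=F+ij$, and for a bounded real function $c(\xi)$ define $E_c=(W_R-c)j-W_IF$. Eq.\eqref{radial} gives the charge and energy identities
\begin{align}
j_\xi&=-2W_I\mathcal A(W_R-V)|R|^2,\label{charge}\\
(E_c)_\xi&=-W_I\big(|R_\xi|^2+\mathcal B_c|R|^2\big)-c_\xi\,j,\qquad\mathcal B_c=\mathcal A\big[|W-c|^2+U^2-(c-V)^2\big].\label{energy}
\end{align}
Both $j$ and $E_c$ vanish at the two ends. The choice $c=0$ excludes $m=0$. For $m\ge1$, Eq.\eqref{charge} shows that $V(r_0)=W_R$ at exactly one radius $r_0$, so that $0<W_R<V_H$, and that $j>0$ everywhere.

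We first take $c=V$. Since $|R_\xi|^2+\mathcal AU^2|R|^2\ge2\sqrt{\mathcal AU^2}\,j$, integration of Eq.\eqref{energy} yields
\begin{equation}\label{quarter}
W_I\le\sup_r\frac{q\Delta|\Omega_r|}{2\sqrt{\mathcal AU^2}}\le2.2\sup_r\frac{r\sqrt\Delta}{\varpi^2}\le\frac{2.2\sqrt2}{4}\max_{0\le v\le1}v^2\sqrt{1-v}<\frac14,
\end{equation}
where $v=2r/\varpi$ and $\Delta=\varpi(1-v)\le2r^2(1-v)$. This is the upper bound in Eq.\eqref{main}.

Next we take $c=0$ and follow Howard's semicircle argument\cite{Howard}. With the weight $\mathcal A|R|^2d\xi$, the mean of $V$ is $W_R$ by Eq.\eqref{charge}, and the mean of $V^2$ exceeds $|W|^2$ by Eq.\eqref{energy}. As $V^2\le V_HV$, we get $|W|^2<V_HW_R$, and hence
\begin{equation}\label{semi}
W_I<V_H/2.
\end{equation}

Finally, we estimate the tunneling through the barrier just outside $r_0$. Put $D=V_H-W_R$ and
\begin{equation}
P=\mathcal A\,[U^2+D^2-(V_H-V)^2]\le\mathcal B_{V_H}.
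\end{equation}
We have $P>0$ on $(r_+,r_0]$. Let $r_1>r_0$ be such that $P>0$ on $(r_+,r_1)$. Integrating Eq.\eqref{energy} from the horizon gives $E_{V_H}<0$ on that interval. For $r\ge r_0$ we have $\mathcal B_0>0$, and integration from infinity gives $E_0>0$. The ratio $T=F/j$ therefore satisfies
\begin{equation}\label{Trange}
-D<W_IT<W_R\qquad(r_0\le r<r_1).
\end{equation}
On the same interval $d\equiv W_R-V\ge0$ and $V_H-V=D+d$, so
\begin{equation}
T_\xi=\frac{|R_\xi|^2+\mathcal A(U^2+W_I^2-d^2+2W_ITd)|R|^2}{j}\ge\frac{|R_\xi|^2+P|R|^2}{j}\ge2\sqrt{P(1+T^2)}.
\end{equation}
With $I=\int_{r_0}^{r_1}\sqrt P\,dr/\Delta$, Eq.\eqref{Trange} and the concavity of $\arsinh$ lead to
\begin{equation}\label{tunnel}
2I\le\arsinh\frac{W_R}{W_I}+\arsinh\frac{D}{W_I}\le2\arsinh\frac{V_H}{2W_I}.
\end{equation}

To bound $I$ from below, define
\begin{equation}
b=\Omega_H-\Omega,\qquad u=\frac{r^2\sqrt\Delta}{\varpi^2},\qquad X=\frac{b^2-b(r_0)^2}{u^2},\qquad\lambda=\int_{r_0}^r\frac{r^2dr}{\varpi\sqrt\Delta}.
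\end{equation}
By Eq.\eqref{U}, $U^2\ge q^2u^2$. As long as $X<1$, it follows that $P>0$ and $\sqrt P\,d\xi\ge q\sqrt{1-X}\,d\lambda$. From $\sqrt\Delta\le r-1$ we get $u_r/u\ge-1/r$ and $\lambda_r\ge1/r$, so that $u_\lambda/u\ge-1$. Together with Eq.\eqref{Om}, this gives
\begin{equation}\label{X}
X_\lambda\le8.8\,\frac{b}{\sqrt\Delta}\,\frac{\varpi^2}{r^3}+2X\le20+2X.
\end{equation}
In the last step, for $r\le3$ we used $b\le0.55(r-r_+)\le0.55\sqrt\Delta$ and $\varpi^2/r^3\le4$. For $r\ge3$ we used $b\le1/2$ and $\sqrt\Delta\ge r-2$. Hence $X\le22\lambda$ for $\lambda\le1/22$, and $r_1$ can be chosen so that $I\ge q\int_0^{1/22}\sqrt{1-22\lambda}\,d\lambda=q/33$.

Combining Eqs.\eqref{semi} and \eqref{tunnel}, we conclude that every growing mode, for any $L>-1$, $0<a\le1$, $\mu$ and $l$, obeys
\begin{equation}\label{sinh}
\omega_I\le\frac{|m|\Omega_H}{2\max\big\{1,\ \sinh\big(|m|\sqrt{1+L}/33\big)\big\}}.
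\end{equation}
In particular, $\Gamma\le1/[4\sinh(\sqrt{1+L}/33)]$, so a large positive $L$ suppresses all modes exponentially. At fixed $m$, the growth rate stays bounded as $L\to-1$.

\section{Divergence of the growth rate for nonextremal spin}
\label{any}
Fix $0<a<1$ and $q>0$. We first find a growing mode of the limiting equation, which is Eq.\eqref{radial} with $B=q^2$. We do so by lowering the mass of a stationary cloud\cite{Hod}, the method used for the Kerr black hole in Ref.\cite{SR}.

At $W=V_H$ the limiting equation is real,
\begin{equation}\label{cloud}
(\Delta R_r)_r+V_H^2f(r)R=\nu^2r^2R,\qquad f=\frac{(r+r_+)^2(r-r_+)}{r-r_-}-\frac{r_+^4}{a^2}.
\end{equation}
Let $\nu_c^2$ be the supremum of $\int(V_H^2fR^2-\Delta R_r^2)dr\big/\int r^2R^2dr$ on $[r_+,\infty)$. Since $f=r^2+2r+O(1)$, a trial function spread over a sufficiently large radius shows that $\nu_c>V_H$. Since $f/r^2\to1$, the supremum is then an isolated eigenvalue. Its eigenfunction $R_c$ is positive, regular at $r_+$ and exponentially decaying, and we set $R_c(r_+)=1$. Moreover, $f\le(r+r_+)^2-r_+^2\le3r^2$ and $a\Omega_H<1/2$, so
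\begin{equation}\label{inside}
0<a^2(\nu_c^2-V_H^2)\le2a^2V_H^2<q^2/2.
\end{equation}

Let $R^{\rm in}\sim(r-r_+)^{-2ir_+(W-V_H)/(r_+-r_-)}$ be the ingoing solution and $R^{\infty}$ the decaying one, both equal to $R_c$ at the cloud. Near the cloud, their Wronskian $\mathcal D=\Delta(R^{\rm in}_rR^\infty-R^{\rm in}R^\infty_r)$ is analytic in $W$, $\nu^2$, $q$ and $B$. Differentiating the radial equation with respect to a parameter, multiplying by $R_c$ and integrating, we obtain at the cloud
\begin{equation}
\frac{\partial\mathcal D}{\partial\nu^2}=\int_{r_+}^\infty r^2R_c^2\,dr\equiv I_1>0,\qquad
\frac{\partial\mathcal D}{\partial W}=-2ir_+-\int_{r_+}^\infty\frac{\partial_WQ}{\Delta}R_c^2\,dr\equiv-2ir_+-I_2.
\end{equation}
The term $-2ir_+$ comes from the horizon. The integral $I_2$ is real, and it is finite because $\partial_WQ$ vanishes at $r_+$. By the implicit function theorem, $\mathcal D$ has a simple zero $W(\nu)$ with
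\begin{equation}
\frac{dW_I}{d\nu^2}\bigg|_{\nu_c}=-\frac{2r_+I_1}{I_2^2+4r_+^2}<0.
\end{equation}
We fix $\nu$ slightly below $\nu_c$. The zero $W_*$ then has $\im W_*>0$, and $a^2|\nu^2-W_*^2|<q^2/2$ by Eq.\eqref{inside}.

We now return to finite $s$, with $\mu=\nu/s$ and $l=m=\lceil q/s\rceil$. As $s\to0$ we have $sm\to q$, and Eq.\eqref{B} shows that $B$ is analytic near $W_*$ and tends to $q^2$ uniformly. By Hurwitz's theorem, the exact Wronskian has a zero which tends to $W_*$. Thus there are growing modes with
\begin{equation}
\omega_I=\frac{\im W_*+o(1)}{\sqrt{1+L}}\qquad(L\to-1).
\end{equation}
This proves the lower bound in Eq.\eqref{main} for $0<a<1$. The case $a=1$ follows from Eq.\eqref{explicit} below.

The right side of Eq.\eqref{sinh}, multiplied by $s$, tends to zero both as $|m|s\to0$ and as $|m|s\to\infty$. Hence there are constants $C_1(a),C_2(a)>0$ such that, for $L$ close to $-1$, every mode with $\omega_I\ge\Gamma/2$ has
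\begin{equation}\label{mrange}
\frac{C_1(a)}{\sqrt{1+L}}\le|m|\le\frac{C_2(a)}{\sqrt{1+L}}.
\end{equation}

\section{Approximate bound state of the extremal black hole}
\label{approx}
The argument above does not say where Eq.\eqref{old} is overtaken. To obtain numbers we take $a=1$ and $-1<L\le-0.95$. We choose $l=m$, where $m$ is the smallest positive integer with
\begin{equation}\label{choice}
B_0=(1+L)\,m(m+1)\ge0.36.
\end{equation}
Then $m\ge3$, $B_0<0.36(m+1)/(m-1)$, $B_0\le0.6$ and $q^2\ge3B_0/4\ge0.27$.

Put $x=r-1$ and $\phi=x^{1/2}R$, and let a prime denote $x\,d/dx$. Eq.\eqref{radial} becomes $\phi''+\mathcal U(W)\phi=0$, with
\begin{equation}\label{calU}
\mathcal U(W)=(W^2-\nu^2)x^2+(4W^2-2\nu^2)x+7W^2-\nu^2-B-\frac14-\frac{4W(q-2W)}{x}+\frac{(q-2W)^2}{x^2}.
\end{equation}
This equation is of confluent hypergeometric type at small and at large $x$, which is the basis of the matching method\cite{Detweiler,Rosa}. Matching gives no error bound. We will instead multiply the near-horizon solution by a hydrogen-like ground state and estimate the remainder.

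\subsection{Choice of the parameters}
For $0\le k\le0.1$, define a real frequency $w>0$ and the field mass by
\begin{equation}
6w^2=B(k^2)+k^2,\qquad\nu^2=w^2+k^2,
\end{equation}
and put
\begin{equation}
\alpha=w^2-k^2,\quad p=q-2w,\quad\eta=2w,\quad\epsilon=p\alpha,\quad y=\alpha x,\quad z=\frac px=\frac\epsilon y.
\end{equation}
With $w_0^2=B_0/6$, Eq.\eqref{B} gives $w_0^2\le w^2\le w_0^2+2k^2/9<0.1023$. Hence $p>0$, $0<\alpha\le w_0^2\le0.1$ and $0.489<\eta<0.64$. The potential reduces to
\begin{equation}
\mathcal U(w)=\Big(z^2-2\eta z-\frac14\Big)+2y-\frac{k^2}{\alpha^2}y^2.
\end{equation}

If only the bracket is kept, the ingoing solution is given by the Coulomb wave functions $F_0(\eta,z)$ and $G_0(\eta,z)$\cite{DLMF},
\begin{equation}
\phi_0=z^{-1/2}(G_0-iF_0)=z^{-1/2}He^{-i\vartheta},\qquad H^2=F_0^2+G_0^2,\qquad\vartheta=\int_0^z\frac{dz}{H^2}.
\end{equation}
We define $\beta=-zH_z/H$ and a complex function $\chi$ through
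\begin{equation}
Y_0\equiv\frac{\phi_0'}{\phi_0}=\frac12+\beta+\frac{iz}{H^2}=\frac12+i(z-\eta+\chi).
\end{equation}
In the Appendix we show that
\begin{gather}
1+3e^{-6z}\le H^2\le\frac{e^{2\pi\eta}-1}{2\pi\eta},\label{C1}\\
0<\beta\le\frac1{24}+4\eta z,\qquad\beta/z\ \text{decreases with}\ z,\label{C2}\\
|\chi-\eta|\le\min\{\sqrt{2\eta z},\,1.4\},\qquad z|\chi|\le1.\label{C3}
\end{gather}
We also show there that, for $0<c<0.1$, the function $z\beta-c$ changes sign exactly once, from negative to positive as $z$ increases.

The second factor is the ground state $g$ of the real problem
\begin{equation}\label{model}
(y^2H^2g_y)_y+H^2(2y-\kappa^2y^2)g=0,\qquad\kappa^2=\sup_g\frac{\int_0^\infty H^2(2yg^2-y^2g_y^2)dy}{\int_0^\infty H^2y^2g^2dy}.
\end{equation}
This is the $s$-wave hydrogen problem with a weight bounded above and below. As in that problem, the supremum is positive and is attained by a positive, exponentially decaying $g$, which we normalize by $g(0)=1$. The eigenvalue depends continuously on $\eta$ and $\epsilon$.

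Let $K=-g_y/g$. The function $y^2H^2gK$ vanishes at both ends, and by Eq.\eqref{model} it first increases and then decreases. Hence $K>0$. For any comparison function $K_0=-(\ln g_0)_y$, Eq.\eqref{model} gives
\begin{equation}\label{compare}
\big[y^2H^2gg_0(K-K_0)\big]_y=y^2H^2gg_0(\mathcal R-\kappa^2),\qquad\mathcal R=K_0^2+\frac2y\big[1-(1+\beta)K_0\big]-(K_0)_y.
\end{equation}
For $K_0=1$ we have $\mathcal R=1-2\beta/y$, and integration shows that $\kappa<1$. Thus $k-\kappa\alpha$ is negative at $k=0$ and positive at $k=0.1$. We fix $k$ so that
\begin{equation}
k=\kappa\alpha.
\end{equation}

For this value, $k(1+k)<w^2$. It follows that $k<0.094$ and $k^2<0.086w^2$, and therefore $2w<0.825\sqrt{B_0}$. Also $w^2<\alpha(1+\alpha)$. We thus have
\begin{equation}\label{p}
p>s\big[m-0.825\sqrt{m(m+1)}\big]>0.0246,\qquad\sqrt{0.06}\le w<0.32,\qquad\frac1\alpha\le1+\frac1{w^2}.
\end{equation}
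To bound $\epsilon$, put $v=1/(m+1)\le1/4$. Then $w_0^2<0.06/(1-2v)$, and
\begin{equation}
\frac q{w_0}-2=\sqrt{6(1-v)}-2\le0.45-1.22v\le0.46\Big(1-3v+\frac32v^2\Big)\le0.46(1-2v)^{3/2}.
\end{equation}
Hence $(q-2w_0)w_0^2<0.00677$. Both $q-2w$ and $w(q-2w)$ decrease for $w\ge w_0$, so
\begin{equation}\label{eps}
\epsilon<0.007,\qquad2\eta\epsilon<0.0086,\qquad p=\epsilon/\alpha<0.124.
\end{equation}

\subsection{Shape and norm of the state}
We claim that
\begin{equation}\label{K}
0.9\Big(1-\frac{0.03}{y}\Big)\le K\le1,\qquad0.9<\kappa<1.
\end{equation}
For the upper bound, take $K_0=1$ in Eq.\eqref{compare}. Then $\mathcal R-\kappa^2=(2/\epsilon)(c-z\beta)$ with $c=\epsilon(1-\kappa^2)/2$. As $y$ increases, the bracket on the left of Eq.\eqref{compare} first decreases from zero and then increases to zero. It is therefore never positive.

For the lower bound, take $K_0=0.9(1-0.03/y)$ on $y\ge0.03$. Then
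\begin{equation}
\mathcal R=0.81+\frac{0.1514}{y}+\frac{0.027729}{y^2}-\frac{1.8\beta(y-0.03)}{y^2}.
\end{equation}
By Eqs.\eqref{C2} and \eqref{eps}, $y\beta$ increases with $y$ and $\beta\le1/24+0.0172/y$. Hence
\begin{equation}
-y^3\mathcal R_y\ge0.1514y+0.05545-1.8\beta(2y-0.09)>0,
\end{equation}
and $\mathcal R$ decreases to $0.81$. The bracket in Eq.\eqref{compare} is positive at $y=0.03$ and zero at infinity, and once it starts to decrease it never increases again. So it is positive throughout. It must decrease somewhere, which requires $\kappa^2>0.81$. This proves Eq.\eqref{K}.

Integration of Eq.\eqref{K} gives $g^2\ge e^{-2y}$, and $g^2\le(ey/0.03)^{0.054}e^{-1.8y}$ for $y\ge0.03$. Using $y^{0.054}\le0.946+0.054y$, and $g\le1$ for $y\le0.03$, we have for all $y$
\begin{equation}\label{g}
e^{-2y}\le g^2\le1.276\,(0.946+0.054y)\,e^{-1.8y}.
\end{equation}

The growth rate will be governed by the norm
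\begin{equation}
N=\frac1\epsilon\int_0^\infty\Lambda H^2g^2dy,\qquad\Lambda=2w(x^2+4x+7)=\frac{2w}{\alpha^2}(y^2+4\alpha y+7\alpha^2).
\end{equation}
Eq.\eqref{C1} implies $H^2\ge4-0.126/y$. With Eqs.\eqref{C1} and \eqref{g}, elementary integration gives
\begin{equation}\label{N}
2w\Big(\frac{0.96}{\alpha^3}+\frac{3.7}{\alpha^2}\Big)\le pN\le\frac{e^{4\pi w}-1}{2\pi}\Big(\frac{0.454}{\alpha^3}+\frac{1.588}{\alpha^2}+\frac{4.844}{\alpha}\Big).
\end{equation}
On the left we use $w\ge\sqrt\alpha$ and $\alpha\le0.1$. On the right we replace $1/\alpha$ by $1+w^{-2}$. The result is a series in integer powers of $w$ with positive coefficients, so it is convex. Its values at $w=\sqrt{0.06}$, $\sqrt{0.1}$ and $0.32$ are below $10200$, $7100$ and $7100$. Since $w\ge\sqrt{0.1}$ when $L=-0.95$, we obtain
\begin{equation}\label{Nnum}
841<pN<10200,\qquad pN<7100\quad\text{for}\quad L=-0.95.
\end{equation}

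\section{Superradiant instability with explicit growth rates}
\label{exact}
We keep the field mass fixed and look for a mode with $W=w+h$, where $h$ lies in the compact convex set
\begin{equation}
\mathcal C=\Big\{h:\ \im h\ge\frac1{2N},\ |h|\le\frac5{2N}\Big\}.
\end{equation}
By Eqs.\eqref{eps}, \eqref{N} and \eqref{Nnum}, every $h\in\mathcal C$ satisfies
\begin{equation}\label{h}
|h|\le0.003p<3.8\times10^{-4},\qquad2w|h|\le0.0183\,\alpha^2.
\end{equation}

\subsection{The remainder}
As an approximate solution we take $\phi_a=\phi_0\,g\,(2y)^{-2ih}e^{2ih/x}$, for which
\begin{equation}
Y_a\equiv\frac{\phi_a'}{\phi_a}=Y_0-yK-2ih\Big(1+\frac1x\Big).
\end{equation}
Substitution into Eq.\eqref{calU}, with the help of Eq.\eqref{model}, leaves the remainder
\begin{gather}
\varrho\equiv Y_a'+Y_a^2+\mathcal U(W)=-\frac{2i\epsilon K}{H^2}+h\tilde\Lambda,\label{rem}\\
\tilde\Lambda=\Lambda+h(x^2+4x+3)+(2w+h)B_1-4i\Big[\frac12-(y+\alpha)K\Big]+4(\chi-\eta)+\frac{4\chi}{x},
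\end{gather}
where $B_1=[B(\zeta)-B(k^2)]/(\zeta-k^2)$.

Here $|\zeta-k^2|\le0.0184\alpha^2$ and $|\zeta|<0.01$. Cauchy's estimate, applied to Eq.\eqref{B} in the disc $|\zeta|<0.135$, gives $|B_1|\le0.36$. Also $4|1/2-(y+\alpha)K|\le2+1.12y^2$, and $1.12y^2\le0.018\Lambda$. Therefore
\begin{equation}\label{Lam}
|\tilde\Lambda-\Lambda|\le0.02\Lambda+2.24+4|\chi-\eta|+\frac{4|\chi|}{x}.
\end{equation}
We insert Eqs.\eqref{C3} and \eqref{h} and note that $|\chi|/x=z|\chi|/p$. For $y\ge1/2$ we use in addition $z\le0.014$, $H^2>3.74$, $|\chi-\eta|\le0.132$ and $|\chi|\le0.78$. Together with Eqs.\eqref{C2} and \eqref{K}, this gives
\begin{equation}\label{inputs}
\begin{aligned}
&y\le1/2:&&|\varrho|\le0.031+0.017y,&&2\re Y_a\ge1-2y,\\
&y\ge1/2:&&|\varrho|\le0.0063+0.0075y+0.0187y^2,\quad&&2\re Y_a\le1.21-1.8y.
\end{aligned}
\end{equation}

Let $\phi$ be the exact ingoing solution for $y\le1/2$ and the exact decaying solution for $y\ge1/2$. On each side, $\delta=\phi'/\phi-Y_a$ satisfies
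\begin{equation}\label{ric}
\delta'+2Y_a\delta+\delta^2=-\varrho.
\end{equation}
At the horizon, $\phi'/\phi=i(q-2W)/x+1/2-2iW+O(x)$, so $\delta\to0$. At infinity $K\to\kappa$, so $|\delta|/y\to|k-\sqrt\zeta|/\alpha<0.011$.

We compare $|\delta|$ with $\delta_1=0.033+0.1y$, integrating outwards to $y=1/2$, and with $\delta_2=0.04/y+0.02y$, integrating inwards to $y=1/2$. By Eq.\eqref{inputs}, on the respective intervals
\begin{equation}
\begin{aligned}
\delta_1'+2\delta_1\re Y_a-\delta_1^2-|\varrho|&\ge0.0009+0.11y-0.21y^2>0,\\
-\delta_2'-2\delta_2\re Y_a-\delta_2^2-|\varrho|&\ge0.0409-0.0517y+0.0169y^2>0.
\end{aligned}
\end{equation}
Eq.\eqref{ric} then shows that $|\delta|$ cannot reach $\delta_1$ or $\delta_2$. In particular, $\phi$ has no zero, and we may normalize both pieces by $\phi=\phi_a$ at $y=1/2$.

Define $\psi$ by $\phi_a\phi=|\phi_0|^2g^2\psi$, that is,
\begin{equation}
\psi=e^{-2i\vartheta+4ih/x}\,\exp\int_{1/2}^y(\delta-4ih)\frac{dy}{y}.
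\end{equation}
The first factor has modulus at most one, and Eq.\eqref{C1} gives $H^{-2}\le\min\{1,\,1/4+3z/2\}$. The second factor is controlled by $\delta_1$ and $\delta_2$. We obtain
\begin{equation}
|\psi|\le E,\qquad|\psi-1|\le\Phi+E-1,
\end{equation}
where
\begin{equation}
\Phi=\min\{2,\ 2.02z,\ 0.52z+1.5z^2\},\qquad
E=\begin{cases}(2y)^{-0.085},&y\le1/2,\\ e^{0.03+0.032y},&y>1/2.\end{cases}
\end{equation}

\subsection{The characteristic equation}
Eq.\eqref{ric} can be written as $(\phi_a\phi\,\delta)'=-\varrho\,\phi_a\phi$, and $\phi_a\phi\,\delta$ vanishes at both ends. The two pieces of $\phi$ therefore join smoothly if and only if $\int_0^\infty\varrho\,\phi_a\phi\,dy/y=0$. By Eq.\eqref{rem}, this condition is
\begin{equation}\label{char}
h\,\mathcal N(h)=i\,\mathcal S(h),\qquad\mathcal S=\int_0^\infty2Kg^2\psi\,dy,\qquad\mathcal N=\frac1\epsilon\int_0^\infty\tilde\Lambda\psi H^2g^2dy.
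\end{equation}
We will show that $\mathcal S$ is close to 1 and $\mathcal N$ is close to $N$.

Three probability densities occur, proportional to $2Kg^2$, $H^2g^2$ and $\Lambda H^2g^2$. The first is $-(g^2)_y$, which is already normalized and at most 2. We denote the mean with respect to the second by $\langle\cdot\rangle$. Since $H^2g^2e^{2y}$ increases with $y$, this density is also at most 2, and $\langle y\rangle,\langle y^2\rangle\ge1/2$. It follows that
\begin{equation}\label{mean}
\langle\Lambda\rangle\ge2\sqrt\alpha\Big(\frac1{2\alpha^2}+\frac2\alpha+7\Big)>48,\qquad\frac{\Lambda}{\langle\Lambda\rangle}\le2y+0.1\quad(y\le1/2).
\end{equation}

For $y>1/2$, the logarithmic derivatives of the second and third densities are at most $2.21/y-1.8$. Conditionally on $y>1/2$, the variable $y-1/2$ is thus stochastically smaller than a gamma variable of shape $3.21$ and rate $1.8$. For the first density it is smaller than an exponential variable of rate $1.69$, because $2K\ge1.69$ there. In all three cases the conditional mean of $E$ is at most
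\begin{equation}\label{outer}
e^{0.046}(1.8/1.768)^{3.21}<1.11.
\end{equation}
In this region we also have $\Phi\le0.008$. In the inner region,
\begin{equation}\label{inner}
2\int_0^{1/2}\Phi\,dy\le\epsilon\Big(7+1.04\ln\frac1{2\epsilon}\Big)<0.081,\qquad2\int_0^{1/2}(E-1)dy<0.093.
\end{equation}

Eq.\eqref{g} gives $g^2(1/2)<0.505$. Hence
\begin{equation}\label{S}
|\mathcal S-1|\le0.081+0.093+0.505\times0.118<\frac14.
\end{equation}

For the other integral, we have
\begin{equation}
\Big|\frac{\mathcal N}{N}-1\Big|\le\frac{\langle\Lambda(\Phi+E-1)\rangle+\langle|\tilde\Lambda-\Lambda|E\rangle}{\langle\Lambda\rangle}.
\end{equation}
By Eqs.\eqref{mean}--\eqref{inner} and $\Phi\le2.02\epsilon/y$, the first term contributes at most
\begin{equation}
2\int_0^{1/2}(2y+0.1)(\Phi+E-1)dy+0.118\le0.029+0.023+0.018+0.118=0.188.
\end{equation}
The first three terms of Eq.\eqref{Lam} contribute at most
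\begin{equation}
0.02\times1.19<0.024,\quad\frac{2.24\times1.203}{48}<0.057,\quad\frac{4\sqrt{0.0172}}{48}\Big(\frac1{0.415}+1.11\Big)<0.039.
\end{equation}
For the last term we use $|\chi|\le1/z$ on $y\le\epsilon$, $|\chi|\le0.64+1.14\sqrt z$ on $\epsilon\le y\le1/2$, and $|\chi|\le0.78$ beyond. With $Z=(2\epsilon)^{-0.085}$, the three regions give
\begin{equation}
\langle|\chi|E/x\rangle\le\alpha\big[2.19Z+\big(15.06(Z-1)+3.9Z\big)+1.74\big].
\end{equation}
Since $\epsilon>0.024\alpha$, we may replace $Z$ by $(0.048\alpha)^{-0.085}$. The right side then increases with $\alpha$ and is below 2 at $\alpha=0.1$. This term thus contributes at most $8/48<0.167$. Adding the five contributions, we get
\begin{equation}\label{calN}
|\mathcal N/N-1|\le0.475<\frac12.
\end{equation}

By Eq.\eqref{calN}, the number $n=N/\mathcal N$ obeys $2/3\le|n|\le2$ and $\re n\ge1/2+3|n|^2/8$. With Eq.\eqref{S}, this gives
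\begin{equation}
|n\mathcal S|\le\frac52,\qquad\re(n\mathcal S)\ge\re n-\frac{|n|}{4}\ge\frac12.
\end{equation}
The map $h\mapsto i\mathcal S/\mathcal N$ therefore sends $\mathcal C$ into itself. It is continuous by dominated convergence, so it has a fixed point by Brouwer's theorem. The fixed point solves Eq.\eqref{char} and gives an exact growing mode with $W_I\ge1/(2N)$.

\subsection{The growth rates}
We insert Eqs.\eqref{p} and \eqref{Nnum} and restore $M$. For $a=M$, every $-1<L\le-0.95$, and $m$ given by Eq.\eqref{choice}, there is a field mass with $0.244<M\mu\sqrt{1+L}<0.334$ and an $l=m$ mode such that
\begin{equation}\label{explicit}
\omega_IM>4.9\times10^{-5}\Big[m-0.825\sqrt{m(m+1)}\Big]>\frac{1.2\times10^{-6}}{\sqrt{1+L}}.
\end{equation}
Since $m\ge3$, the middle expression always exceeds $6.9\times10^{-6}$, which is more than 4 times Eq.\eqref{old}. At $L=-0.95$ the coefficient $4.9\times10^{-5}$ can be replaced by $1/14200$, and the $l=m=3$ mode has $\omega_IM>10^{-5}$. This is more than 18 times the largest $l=m=1$ rate found in Ref.\cite{JLZ} at the same $L$. Further values are listed in Table \ref{tab}.

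\begin{table}[htbp]
\centering
\caption{Proved lower bounds on the growth rate for $a=M$. The first row uses the coefficient $1/14200$, and the others use Eq.\eqref{explicit}.}
\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
\multicolumn{1}{|c|}{$L$}&$l=m$&$\omega_IM$ exceeds&ratio to Eq.\eqref{old} exceeds\\ \hline
$-0.95$&3&$1.0\times10^{-5}$&5.9\\ \hline
$-0.98$&4&$1.5\times10^{-5}$&8.9\\ \hline
$-0.99$&6&$3.2\times10^{-5}$&19\\ \hline
$-0.999$&19&$1.4\times10^{-4}$&83\\ \hline
$-0.9999$&60&$4.9\times10^{-4}$&290\\ \hline
\end{tabular}
\end{table}

These modes persist below extremality. Fix $L$, $m$ and $\mu$. At $a=1$ the Wronskian is analytic on the connected set $W_R,W_I>0$, $|\zeta|<q^2/2$. By Sec.\ref{upper} it does not vanish where $W_R>q/2$, so our zero is isolated. For $W$ in a small disc around this zero and $a$ near 1, there are constants $r_2>1$ and $c>0$ such that $\im Q\le-c$ on $(r_+,r_2]$. The ingoing solution then satisfies $c\int_{r_+}^{r_2}|R|^2dr/\Delta\le j(r_2)$. Hence $R_\xi/R$ at $r_2$ has a positive imaginary part, and these analytic functions of $W$ form a normal family. Normalize the solutions by $|R|^2+|R_\xi|^2=1$ at $r_2$. By Fatou's lemma, any limit as $a\to1$ is square integrable in $\xi$ near the horizon, so it is the ingoing solution of the extremal equation. The solution decaying at infinity is continuous in $a$. Hurwitz's theorem now shows that, for each $L$, Eq.\eqref{explicit} and Table \ref{tab} also hold for all $a$ sufficiently close to $M$.

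\section{Conclusion and discussions}
\label{concl}
We have bounded the superradiant growth rate of a massive scalar field on the Kerr-like bumblebee metric, taking all multipoles into account. For every nonzero spin, its supremum is of exact order $(1+L)^{-1/2}$ as $L\to-1$, and it is exponentially small in $\sqrt{1+L}$ at large $L$. The value $\omega_IM=1.676\times10^{-6}$ found for $l=m=1$ in Ref.\cite{JLZ} is thus not the maximum over all modes. Higher modes exceed it at every $L\le-0.95$, by a factor that grows without bound.

The reason can be read from Eq.\eqref{scaling}. The radial equation sees $m\sqrt{1+L}$ in place of $m$, and the instability is most efficient when this product is neither small nor large. As $L$ decreases, any fixed $m$ leaves that range and a higher multipole takes its place, as expressed by Eq.\eqref{mrange}. Meanwhile, all rates are multiplied by $(1+L)^{-1/2}$. The field masses of the modes we constructed grow by the same factor.

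Our constants are not optimal. We have not determined whether $\sqrt{1+L}\,\Gamma$ has a limit, nor the value of $L$ at which $l=m=1$ is first overtaken. A continued-fraction computation of Eq.\eqref{radial} with $B=q^2$, and of the $m=2,3$ states at finite $L$, would help with both questions. Finally, our results, like Eq.\eqref{old}, concern a test field on a prescribed metric with strong Lorentz breaking. Whether the divergence also occurs on the exact disformal solutions\cite{Poulis,Ovcharenko,GuoFan} remains open.

\appendix
\section{Inequalities for the Coulomb amplitude}
Throughout, $0.489\le\eta\le0.64$. We use the classical Laplace representation\cite{Hull}
\begin{equation}\label{laplace}
H^2=2z\int_0^\infty e^{-2z\tau}\mathcal Q\,d\tau=1+\int_0^\infty e^{-2z\tau}\mathcal Q_\tau\,d\tau,\quad
\mathcal Q=e^{2\eta\arctan\tau}\,{}_2F_1\Big(i\eta,-i\eta;1;\frac{\tau^2}{1+\tau^2}\Big).
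\end{equation}
It can be checked as follows. The hypergeometric equation gives
\begin{equation}\label{Qeq}
\tau(1+\tau^2)\mathcal Q_{\tau\tau}+(1-4\eta\tau+3\tau^2)\mathcal Q_\tau=2\eta\mathcal Q.
\end{equation}
One integration by parts then shows that the integral in Eq.\eqref{laplace} solves $f_{zzz}+4(1-2\eta/z)f_z+4\eta f/z^2=0$. The solutions of this equation are spanned by $F_0^2$, $F_0G_0$ and $G_0^2$, and only $F_0^2+G_0^2$ tends to 1 at infinity.

The hypergeometric series has positive coefficients, so $\mathcal Q_\tau\ge2\eta\mathcal Q/(1+\tau^2)$. By Gauss's formula, $\mathcal Q$ increases from 1 to $(e^{2\pi\eta}-1)/(2\pi\eta)$. Moreover, $\mathcal Q(3)\ge e^{2\eta\arctan3}(1+0.9\eta^2)>4$. This proves Eq.\eqref{C1}.

Eq.\eqref{laplace} also shows that $H^2$ is decreasing and log-convex in $z$. Hence $\beta>0$ and $\beta/z$ decreases. The real part of the Riccati equation for $Y_0$ is
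\begin{equation}
\beta'+\beta+\beta^2=2\eta z-z^2(1-H^{-4})\le2\eta z,
\end{equation}
where the prime equals $-z\,d/dz$. The function $\bar\beta=1/24+4\eta z$ obeys $\bar\beta'+\bar\beta+\bar\beta^2-2\eta z=(4\eta z-5/24)^2\ge0$, and it exceeds $\beta$ at large $z$. By comparison $\beta\le\bar\beta$ everywhere, which completes Eq.\eqref{C2}.

The quantity $H_z^2+H^{-2}+(1-2\eta/z)H^2$ has the $z$ derivative $2\eta H^2/z^2$ and tends to 2, so it is less than 2. This inequality is equivalent to
\begin{equation}\label{sonin}
|\chi-\eta|^2=\beta^2+z^2(1-H^{-2})^2\le2\eta z.
\end{equation}
Next let $Y_1=1/2+i(z-\eta)+c_1/z$, with $c_1=\eta(1-i\eta)/2$. The difference $Y_0-Y_1$ vanishes as $z\to\infty$ and satisfies
\begin{equation}
(Y_0-Y_1)'+(Y_0+Y_1)(Y_0-Y_1)=-\frac{2(1-i\eta)c_1}{z}-\frac{c_1^2}{z^2}.
\end{equation}
Since $\re(Y_0+Y_1)\ge1$, integration gives $|Y_0-Y_1|\le|(1-i\eta)c_1|/z+|c_1|^2/(3z^2)$. Thus $z|\chi|\le0.832+0.049/z$, which is below 1 for $z\ge0.3$. For $z\le0.3$, the bound $z|\chi|\le1$ follows from Eq.\eqref{sonin}. The bound $|\chi-\eta|\le1.4$ follows from Eq.\eqref{sonin} for $z\le1.5$ and from $|\chi|\le1/z$ otherwise. This proves Eq.\eqref{C3}.

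Finally, let $\bar{\mathcal Q}(\tau)$ be the mean of $\mathcal Q$ over $[0,\tau]$, which increases with $\tau$. Eq.\eqref{laplace} gives
\begin{equation}\label{sign}
(z\beta-c)H^2=z^2\int_0^\infty e^{-2z\tau}\,\tau\,(\mathcal Q_\tau-4c\bar{\mathcal Q})\,d\tau.
\end{equation}
Let $0<c<0.1$. For $\tau\le2\eta$ we have $\mathcal Q_\tau\ge0.48\mathcal Q>4c\bar{\mathcal Q}$. For $\tau>2\eta$, Eq.\eqref{Qeq} and the lower bound on $\mathcal Q_\tau$ give $\mathcal Q_{\tau\tau}<0$, so $\mathcal Q_\tau$ decreases to zero. The integrand in Eq.\eqref{sign} therefore changes sign once, from positive to negative, at some $\tau_0$. The integral multiplied by $e^{2z\tau_0}$ then increases strictly with $z$. It is negative at small $z$ and positive at large $z$, so $z\beta-c$ changes sign exactly once.

\end{document}
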